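\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\uu}{\underline{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\vec{\mathbf 1}}
\newcommand{\Ric}{\mathrm{Ric}^{(1)}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Infinite boundary values for general cones]{Fully nonlinear elliptic equations with infinite boundary values on Hermitian manifolds: general cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

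\begin{abstract}
Yuan solved a class of concave equations with infinite boundary values on Hermitian manifolds when the cone is of type 2, which is the uniformly elliptic case. We treat all cones, assuming that the operator grows like a positive power of a single eigenvalue. For hyperbolicity cones, including those of all complex $k$-Hessian equations, a smooth solution exists if and only if the boundary satisfies a weak Levi condition, and it is unique. We also solve the equations on arbitrary bounded pseudoconvex domains and on noncompact manifolds, and we construct complete conformal metrics with prescribed Chern--Ricci curvature functions. Two examples show that the unrestricted versions of these results are false.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a connected Hermitian manifold of complex dimension $n\ge2$, with $\omega=\sqrt{-1}g_{i\bar j}dz_i\wedge d\bar z_j$. The first Chern--Ricci form of $e^u\omega$ is $\Ric_\omega-n\ddb u$. Prescribing a homogeneous function of its eigenvalues leads to an equation
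\begin{equation}\label{eq}
f(\lambda(\omega^{-1}\chi_u))=\psi e^{\Lambda_0u},\qquad \chi_u:=\chi+\ddb u,
\end{equation}
where $\chi$ is a smooth real $(1,1)$-form, $\psi>0$ is smooth and $\Lambda_0>0$ is a constant. As in \cite{CNS}, $\Gamma\subsetneq\mathbb R^n$ is an open symmetric convex cone containing the positive cone $\Gamma_n$, and
\begin{equation}\label{basic}
f\in C^\infty(\Gamma)\cap C(\bar\Gamma)\text{ is symmetric and concave},\quad f>0\text{ in }\Gamma,\quad f=0\text{ on }\partial\Gamma .
\end{equation}
A $C^2$ function $u$ is \emph{admissible} if $\lambda(\omega^{-1}\chi_u)\in\Gamma$. Put
\[
\Gamma_\infty=\{\lambda'\in\mathbb R^{n-1}:(\lambda',R)\in\Gamma\text{ for some }R>0\}.
\]
The cone is of \emph{type 2} if $\Gamma_\infty=\mathbb R^{n-1}$, and of \emph{type 1} otherwise.

For type 2 cones, Yuan \cite[Theorem 1.7]{Yuan} found a minimal smooth solution of \eqref{eq} with
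\begin{equation}\label{infty}
u(z)\to+\infty\quad\text{as }z\to\partial M
\end{equation}
on every compact manifold with smooth boundary. He deduced that on a complete noncompact manifold a subsolution produces a solution \cite[Theorem 1.10]{Yuan}. The proofs rest on interior estimates that come from uniform ellipticity, and they do not apply to the G{\aa}rding cones $\Gamma_k$ with $k\ge2$. Yuan also observed that for type 1 cones the shape of the boundary is an obstruction.

For the Monge--Amp\`ere equation on pseudoconvex domains the problem was solved by Cheng--Yau \cite{CY} and Mok--Yau \cite{MY}. Xiang--Yang \cite{XY} used radial barriers to study weak solutions of complex Hessian equations with infinite boundary values in $\mathbb C^n$. Yin \cite{Yin} obtained bounded solutions of general equations with bounded data on complete manifolds of bounded geometry. To our knowledge, smoothness of solutions of \eqref{eq} and \eqref{infty} was not known for $\sigma_k^{1/k}$, $1<k<n$, even on general strictly pseudoconvex domains.

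We allow every cone and assume that, for some $c_0>0$ and $0<\alpha\le1$,
\begin{equation}\label{growth}
f(1,\dots,1,T)\ge c_0T^\alpha\quad\text{for }T\ge1 .
\end{equation}
This holds for $\sigma_k^{1/k}$ with $\alpha=1/k$, and for every homogeneous $f$ on a type 2 cone. For semialgebraic $f$ it is equivalent to the unboundedness condition imposed on type 1 cones in \cite{Yuan}, because an unbounded semialgebraic function of one variable grows like a power. \emph{Conditions \eqref{basic} and \eqref{growth} are assumed throughout.}

A compact manifold with boundary $\bar M=M\cup\partial M$ is understood to have holomorphic charts which are smooth up to $\partial M\neq\emptyset$, and $\omega,\chi$ are then smooth on $\bar M$. We fix $\sigma\in C^\infty(\bar M)$ with $0<\sigma\le1$ in $M$ that equals the distance to $\partial M$ near $\partial M$. Let $\kappa=(\kappa_1,\dots,\kappa_{n-1})$ be the eigenvalues of the Levi form $-\ddb\sigma|_{\ker\partial\sigma}$ on $\partial M$.

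Write $\one=(1,\dots,1)$. We call $\Gamma$ a \emph{hyperbolicity cone} if $\Gamma=\{\lambda:p(\lambda+t\one)\ne0\text{ for all }t\ge0\}$, where $p$ is a real homogeneous polynomial, $p(\one)\neq0$, and $t\mapsto p(\lambda+t\one)$ has only real roots for each $\lambda\in\mathbb R^n$. Our main result is the following.

\begin{theorem}\label{main}
Let $(\bar M,\omega)$ be a compact Hermitian manifold with smooth boundary which carries an admissible function in $C^2(\bar M)$. Let $0<\psi\in C^\infty(\bar M)$, and let $\Gamma$ be a hyperbolicity cone. Then \eqref{eq}, \eqref{infty} has an admissible solution if and only if
\begin{equation}\label{weak}
\kappa\in\overline{\Gamma_\infty}\quad\text{on }\partial M .
\end{equation}
The solution is unique and smooth in $M$, and for some $C>0$
\begin{equation}\label{bounds}
C^{-1}\log\frac1\sigma-C\le u\le C\log\frac1\sigma+C,\qquad |\partial u|+|\partial\bar\partial u|\le C\sigma^{-C}.
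\end{equation}
\end{theorem}

For the $k$-Hessian equation, \eqref{weak} says that $\sigma_j(\kappa)\ge0$ for $1\le j\le k-1$. For general cones we prove:

\begin{theorem}\label{allcones}
Let $\bar M$ and $\psi$ be as in Theorem \ref{main}, and let $\Gamma$ be arbitrary. Then \eqref{weak} is necessary for solvability. Existence, uniqueness, smoothness and \eqref{bounds} hold if there is $R>0$ with
\begin{equation}\label{levi}
(\kappa_1+\eps,\dots,\kappa_{n-1}+\eps,R/\eps)\in\Gamma\quad\text{on }\partial M,\text{ for all }0<\eps\le1 .
\end{equation}
In particular they hold if $\kappa\in\Gamma_\infty$ on $\partial M$, or if $\partial M$ is Levi pseudoconvex.
\end{theorem}

For type 2 cones the boundary condition is vacuous and an admissible function always exists \cite[Lemma 5.1]{Yuan}. So under \eqref{growth} Yuan's minimal solution is the only one.

Both theorems come from an existence result on noncompact manifolds, for which we need subsolutions that are not smooth.

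\begin{definition}
A continuous function $v$ on $M$ is a \emph{subsolution} if for each $p\in M$ there is a $C^2$ function $\varphi\le v$ near $p$, with $\varphi(p)=v(p)$, which is admissible and satisfies $f(\lambda(\omega^{-1}\chi_\varphi))\ge\psi e^{\Lambda_0\varphi}$ at $p$. We call $\varphi$ a \emph{support function} at $p$. We say that $v$ has \emph{slope at most} a given function $L$ if $\varphi$ can always be chosen with $|\partial\varphi(p)|\le L(p)$.
\end{definition}

\begin{theorem}\label{noncompact}
Let $(M,\omega)$ be a noncompact Hermitian manifold, complete or not, with $\lambda(\omega^{-1}\chi)-\eps_0\one\in\Gamma$ for some $\eps_0>0$. Let $\uu$ be a subsolution which is bounded below. Suppose that for some $K\ge1$ the function $W=Ke^{K(\uu-\inf\uu)}$ has these properties:
\begin{enumerate}
\item[(a)] $\uu$ has slope at most $W$, and $\psi+\psi^{-1}+|\partial\psi|+|\partial\bar\partial\psi|\le W$;
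\item[(b)] each $p\in M$ is the center of a holomorphic coordinate ball of radius $1/W(p)$, on which $g_{i\bar j}$, $g^{i\bar j}$, $\chi_{i\bar j}$ are bounded in every $C^k$ independently of $p$.
\end{enumerate}
Then \eqref{eq} has a smooth admissible solution $u$ lying above every subsolution. Moreover $e^u+|\partial u|+|\partial\bar\partial u|\le CW^C$.
\end{theorem}

In particular, the existence theorem of \cite{CY,MY} extends to all our operators.

\begin{corollary}\label{pscx}
Let $M\subset\mathbb C^n$ be a bounded pseudoconvex domain, with no assumption on its boundary. Let $\omega$, $\chi$ and $\psi>0$ be smooth near $\bar M$. Then \eqref{eq}, \eqref{infty} has a smooth admissible solution.
\end{corollary}

\begin{remark}[Obstructions]
Theorem \ref{main} is false for some cones that are not hyperbolicity cones (Proposition \ref{ex1}). Also, \cite[Theorem 1.10]{Yuan} is false for every $\Gamma_k$ with $k\ge2$, so Theorem \ref{noncompact} needs some control of the data at infinity (Proposition \ref{ex2}). We do not know whether \eqref{growth} can be weakened to unboundedness when $f$ is not semialgebraic.
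\end{remark}

The difficulty is the lack of interior estimates. The blow-up argument of \cite{DK,Sz} requires a bounded solution. The Pogorelov estimate of Hung--Liu--Trudinger \cite{HLT} is for the Monge--Amp\`ere equation in $\mathbb C^n$ and presupposes a gradient bound.

We first obtain a modulus of continuity by iterating a logarithmic sup-convolution whose radius depends on the previous iterate. With a fixed radius, this convolution was used by Chu--Liu \cite{CL} on compact K\"ahler manifolds. We also take from them the idea of combining a modulus of continuity with the estimate of Hou--Ma--Wu \cite{HMW}; see also \cite{GS}. A variable radius, in the spirit of Kiselman's minimum principle \cite{Ki}, calls for holomorphic changes of variables that are not unitary (compare \cite{HLT}), and these do not preserve a general cone. We use rotations instead, as in Krylov's quasi-derivatives \cite{Kr}, and absorb the resulting error by separating the scales of successive iterates.

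Section \ref{s2} contains the geometric conclusions and Section \ref{s3} some preliminaries. In Section \ref{s4} we derive Theorems \ref{main}, \ref{allcones} and Corollary \ref{pscx} from Theorem \ref{noncompact}. Section \ref{s5} reduces Theorem \ref{noncompact} to a priori estimates, which are proved in Sections \ref{s6} and \ref{s7}. The two examples are in the appendix.

\section{Geometric conclusions}\label{s2}

In this section $f$ is homogeneous of degree one. We look for complete metrics $\tilde\omega=e^u\omega$ with
\begin{equation}\label{geo}
f(\lambda(-\tilde\omega^{-1}\Ric_{\tilde\omega}))=\psi,\qquad \lambda(-\tilde\omega^{-1}\Ric_{\tilde\omega})\in\Gamma .
\end{equation}
This is \eqref{eq} with $\chi=-\Ric_\omega/n$, $\Lambda_0=1$ and $\psi/n$ in place of $\psi$.

\begin{theorem}
Let $(\bar M,\omega)$ be compact with smooth boundary, with $\kappa\in\Gamma_\infty$ on $\partial M$ and $\lambda(-\omega^{-1}\Ric_\omega)\in\Gamma$ on $\bar M$. Let $\psi=\sigma^\beta\psi_0$, where $\beta\ge0$ and $0<\psi_0\in C^\infty(\bar M)$. If $\beta\ge1-\alpha$, then \eqref{geo} has a smooth complete solution on $M$. For $f=\sigma_k^{1/k}$, a complete solution exists if and only if $\beta\ge1-1/k$.
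\end{theorem}

For type 2 cones one can take $\alpha=1$ and $\beta=0$, as in \cite[Theorem 2.2]{Yuan}.

\begin{proof}
We use the notation of Section \ref{s3}. Let $t=-\log\sigma$. By \eqref{block} below, there are $c,t_0>0$ with $\ddb t-c\sigma^{-1}\omega-\frac12\sigma^{-2}[\partial\sigma]\in\Gamma$ on $\{t\ge t_0\}$. Let $h$ be smooth and convex, constant for $t\le t_0$ and equal to $2t$ for large $t$. Then $h(t)$ is admissible, and $F(\chi_{h(t)})\ge c\sigma^{-1-\alpha}$ by homogeneity and \eqref{gain}. Since $\psi e^{h(t)}\le C\sigma^{\beta-2}$, the function $h(t)-C$ is a subsolution. Theorem \ref{noncompact} gives a solution with $e^u\ge c\sigma^{-2}$, which is complete.

Conversely, let $u$ be a solution for $f=\sigma_k^{1/k}$. Put $\gamma=1+\beta+1/k$ and $s=\sigma-\eta$ with $\eta>0$ small. At a maximum point of $u+\gamma\log s$ on $\{s>0\}$ we have $\chi_u\le C(s^{-1}\omega+s^{-2}[\partial\sigma])$, and hence $s^\beta e^u\le Cs^{-1-1/k}$. Letting $\eta\to0$ gives $e^u\le C\sigma^{-\gamma}$ on $M$. So the metric is incomplete if $\gamma<2$.
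\end{proof}

\begin{theorem}
Let $(M,\omega)$ be complete and noncompact, with holomorphic coordinate balls of a fixed radius about all points, on which $g_{i\bar j}$ and $g^{i\bar j}$ are uniformly bounded in every $C^k$. Assume $\lambda(-\omega^{-1}\Ric_\omega)-\eps_0\one\in\Gamma$ for some $\eps_0>0$. If $\psi$, $|\partial\log\psi|$ and $|\partial\bar\partial\log\psi|$ are bounded, then \eqref{geo} has a smooth complete solution.
\end{theorem}

\begin{proof}
Apply Theorem \ref{noncompact} to $\uu=-a\log\psi-C$, with $a>0$ small and $C$ large.
\end{proof}

In the critical case of the mixed Chern--Ricci problem in \cite[Section 2]{Yuan} one meets the $(n-1)$ Monge--Amp\`ere equation, for which infinite boundary values were not treated there.

\begin{corollary}
Let $(\bar M,\omega)$ be compact with smooth boundary, let $\Theta>0$ be a smooth $(1,1)$-form on $\bar M$, and let $\phi\in C^\infty(\bar M)$. The equation
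\[
(\Theta+\Delta u\,\omega-\ddb u)^n=e^{nu+\phi}\omega^n,\qquad \Theta+\Delta u\,\omega-\ddb u>0,
\]
has a solution satisfying \eqref{infty} if and only if $\kappa_1+\dots+\kappa_{n-1}\ge0$ on $\partial M$. The solution is unique and smooth.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $p=\prod_i(\sigma_1(\lambda)-\lambda_i)$, $f=p^{1/n}$ and $\chi=\frac{\operatorname{tr}_\omega\Theta}{n-1}\omega-\Theta$.
\end{proof}

\section{Preliminaries}\label{s3}

Replacing $u,\chi,f(\lambda)$ by $\Lambda_0u,\Lambda_0\chi,f(\lambda/\Lambda_0)$, we assume $\Lambda_0=1$. For a real $(1,1)$-form $A$ we write $F(A)=f(\lambda(\omega^{-1}A))$, and $A\in\Gamma$ means $\lambda(\omega^{-1}A)\in\Gamma$. For a $(1,0)$-covector $\ell$ we put $[\ell]=\sqrt{-1}\,\ell\wedge\bar\ell$. We write $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$, and the distance $d$ is that of the line element $g_{i\bar j}dz_id\bar z_j$.

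\subsection{Properties of $f$}
The function $F$ is concave and nonnegative on the convex cone $\{A\in\bar\Gamma\}$, and $F(0)=0$. Hence
\begin{equation}\label{super}
F\Big(B+\sum a_iA_i\Big)\ge\sum a_iF(A_i)\qquad\text{if }A_i,B\in\bar\Gamma,\ a_i\ge0,\ \sum a_i\le1 .
\end{equation}
If $0<\eps\le1$ and $B\ge0$ has largest eigenvalue at least $T\geq0$, then \eqref{super} and \eqref{growth} give
\begin{equation}\label{gain}
F(\eps\omega+B)\ge c_0\eps(1+T)^\alpha .
\end{equation}
It follows by concavity that $f_i=\partial f/\partial\lambda_i>0$. Put $\cF=\sum f_i$. By \eqref{super}, $F^{i\bar j}B_{i\bar j}\ge0$ for $B\in\bar\Gamma$. In $\Gamma$ we also have
\begin{equation}\label{facts}
\sigma_1>0,\qquad f\le C(1+\sigma_1),\qquad 0\le\sum f_i\lambda_i\le f .
\end{equation}
Concavity now gives $f(\mu)\le f(\lambda)+\sum f_i(\lambda)\mu_i$. Taking for $\mu$ a permutation of $(1,\dots,1,T)$, we get
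\begin{equation}\label{key}
c_0T^\alpha\le f+\cF+T\min_if_i\qquad\text{in }\Gamma,\text{ for all }T\ge1 .
\end{equation}

\subsection{Comparison}
If $v$ is a subsolution and $u$ an admissible solution, then $v-u$ has no positive local maximum. Indeed, at a local maximum a support function satisfies $\chi_\varphi\le\chi_u$, so $\psi e^v\le\psi e^u$. Maxima and convex combinations of two subsolutions are subsolutions. We also need a Keller--Osserman bound.

\begin{lemma}\label{KO}
Let $h$ be $C^2$ on a coordinate ball $\{|z|\le r\}$, and suppose $\Delta h\ge N(e^h-1)$ with a constant $N>0$. Then $h(0)\le\log(1+C/(Nr^2))$, where $C$ depends only on $n$ and $\sup|g^{i\bar j}|$.
\end{lemma}

\begin{proof}
The function $b=A-2\log(1-|z|^2/r^2)$, $A>0$, satisfies $\Delta b\le Cr^{-2}e^{b-A}$ and $e^b-1\ge e^{b-A}(e^A-1)$. If $N(e^A-1)=Cr^{-2}$, then $h-b$ has no positive maximum.
\end{proof}

The following existence result is our starting point.

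\begin{theorem}[{\cite[Theorem 1.7]{Yuan}}]\label{yuan}
Let $(\bar M,\omega)$ be compact with smooth boundary and $0<\psi\in C^\infty(\bar M)$. If \eqref{basic} holds, $\sup_\Gamma f=+\infty$ and $\Gamma$ is of type 2, then \eqref{eq}, \eqref{infty} has an admissible solution in $C^\infty(M)$.
\end{theorem}

\subsection{Hyperbolicity cones}

\begin{lemma}\label{hyp}
For a hyperbolicity cone, \eqref{weak} implies \eqref{levi}.
\end{lemma}

\begin{proof}
We use the Lax conjecture, proved in \cite{HV,LPR}: a homogeneous polynomial in three variables which is hyperbolic with respect to $(1,0,0)$ is a constant multiple of $\det(xI+yA+zB)$, with $A,B$ real symmetric. Apply it to $p(x\one+y(\kappa,0)+ze_n)$, where $e_n=(0,\dots,0,1)$. Then
\[
x\one+y(\kappa,0)+ze_n\in\Gamma\iff xI+yA+zB>0 .
\]
Since $\Gamma_n\subset\Gamma$, we have $B\ge0$ and $\|A\|\le\max|\kappa_i|$. The spectrum of $B$ is determined by $p(x\one+e_n)$, so it is independent of $\kappa$. By \eqref{weak}, for each $\eps>0$ there is $z$ with $\eps I+A+zB>0$. So the quadratic form of $A$ is nonnegative on $\ker B$. For $\xi=\xi'+\xi''\in\ker B\oplus(\ker B)^\perp$ and $0<\eps\le1$ we obtain
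\[
\langle A\xi,\xi\rangle\ge-\frac\eps2|\xi'|^2-\frac C\eps|\xi''|^2\ge-\frac\eps2|\xi|^2-\frac{C'}\eps\langle B\xi,\xi\rangle .
\]
Thus $\eps I+A+(C'/\eps)B>0$, and \eqref{levi} holds with $R=C'+1$.
\end{proof}

\section{The Dirichlet problem with infinite boundary values}\label{s4}

Here we assume Theorem \ref{noncompact} and prove Theorem \ref{allcones}. Theorem \ref{main} then follows from Lemma \ref{hyp}. Approximate the given admissible function by a smooth one $w$, and replace $u,\chi,\psi$ by $u-w,\chi_w,\psi e^w$. So we may assume $\chi-\eps_0\omega\in\Gamma$ on $\bar M$, with $0<\eps_0\le1$.

\subsection{Necessity of \eqref{weak}}
We may assume that $\Gamma$ is of type 1, so $0\notin\Gamma_\infty$. Let $u$ be admissible and satisfy \eqref{infty}, and let $p\in\partial M$. Choose $q\in C^\infty(\bar M)$ which is positive except at $p$, with $q(p)=0$, $dq(p)=0$ and $\ddb q\ge\chi$ near $p$. Fix $\eps>0$ and put $\varrho=\eps q-\sigma$.

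For small $s>0$, let $x_s$ maximize $u+q$ on the compact set $\{\varrho\le-s\}\subset M$. As $s\to0$ these sets reach arbitrarily close to $p$ along the normal. So the maximum tends to infinity, which forces $x_s\to p$. Near $p$ we have $\ddb(u+q)\in\Gamma$, so $x_s$ is not an interior maximum. Hence there is a Lagrange multiplier $\mu\ge0$ with
\[
\ddb(u+q)\le\mu\ddb\varrho\quad\text{on }\ker\partial\varrho(x_s).
\]
By interlacing, the eigenvalues of the left side on this hyperplane lie in $\Gamma_\infty$. So $\mu>0$, and the eigenvalues of $\ddb\varrho$ on it lie in $\Gamma_\infty$. Letting $s\to0$ and then $\eps\to0$ gives $\kappa(p)\in\overline{\Gamma_\infty}$.

\subsection{Subsolutions and existence}
For $0\le\eta\le1$ put $s=\sigma+\eta$ and $t_\eta=-\log s$. Where $s$ is small, split the tangent space into $\ker\partial\sigma$ and its orthogonal complement, and apply the Cauchy--Schwarz inequality to the mixed terms. Since $|\partial\sigma|=1/2$, in a suitable unitary frame
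\begin{equation}\label{block}
\begin{aligned}
s\ddb t_\eta-\frac{[\partial\sigma]}{2s}&=-\ddb\sigma+\frac{[\partial\sigma]}{2s}\\
&\ge\operatorname{diag}\Big(\kappa_1-Cs,\dots,\kappa_{n-1}-Cs,\frac1{16s}\Big),
\end{aligned}
\end{equation}
where $\kappa$ is taken at the nearest boundary point. By \eqref{levi} there is $C'$, independent of $\eta$, such that
\[
\ddb t_\eta-\tfrac12s^{-2}[\partial\sigma]+C'\omega\in\Gamma
\]
where $s$ is small. After enlarging $C'$ this holds on all of $M$. Fix $0<a\le\min\{2\alpha,\eps_0/(2C')\}$. By \eqref{super} and \eqref{gain},
\[
F(\chi_{at_\eta})\ge F\Big(\frac{\eps_0}2\omega+\frac a{2s^2}[\partial\sigma]\Big)\ge cs^{-2\alpha}.
\]
So $\uu_\eta=at_\eta-C$ is a subsolution for all $0\le\eta\le1$, with $C$ independent of $\eta$. Theorem \ref{noncompact} applies to $\uu_0$. It gives a smooth solution $u$ which satisfies \eqref{bounds} and lies above all subsolutions.

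\subsection{Uniqueness}
We adapt a convexity argument familiar from semilinear equations \cite{MV}. Let $u_*$ be the supremum of all subsolutions that are bounded above. Every admissible solution of \eqref{eq}, \eqref{infty} lies between $u_*$ and $u$. So it suffices to show that $u_*\ge u$.

By \eqref{bounds} there is $\vartheta\in(0,1)$ with $\vartheta u\le\frac a2\log(1/\sigma)+C$. Let $v$ be a subsolution that is bounded above, and put $v'=\vartheta u+(1-\vartheta)v$. For each small $s_1>0$ we have $v'<\uu_0$ on $\{\sigma=s_1\}$. Hence $v'<\uu_\eta$ there for some $\eta>0$. The function equal to $\max\{v',\uu_\eta\}$ on $\{\sigma\ge s_1\}$ and to $\uu_\eta$ elsewhere is a bounded subsolution. Letting $s_1\to0$ we get $u_*\ge v'$ on $M$. Taking the supremum over $v$ gives $u_*\ge\vartheta u+(1-\vartheta)u_*$, that is, $u_*\ge u$. This proves Theorem \ref{allcones}. \qed

\subsection{Proof of Corollary \ref{pscx}}
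Let $\omega_0=\ddb|z|^2$, and let $\delta$ be the Euclidean distance to $\partial M$. Absorbing a multiple of $|z|^2$, assume $\chi\ge\omega+\omega_0$. Choose $D$ so that $t=\log(D/\delta)\ge2$. By Oka's lemma $t$ is plurisubharmonic, and so is $h=t-\log t$. In the sense of distributions,
\[
\operatorname{tr}_{\omega_0}\ddb h\ge t^{-2}|\partial t|_{\omega_0}^2=(2t\delta)^{-2}\ge c/\delta .
\]

We patch mollifications as in \cite{Ri}. Take a locally finite family of Euclidean balls $B(p_j,r_j)$, with $r_j\le\min\{1,\delta(p_j)/4\}$, whose half-balls cover $M$. On $B(p_j,r_j)$ let $h_j$ be the sum of $r_j^2/2-|z-p_j|^2$ and a fine mollification of $h$ differing from $h$ by less than $r_j^2/4$. Then $h_j>h$ on the half-ball and $h_j<h$ near the boundary of the ball. So $\tilde h=\max_jh_j$ is locally a finite maximum of smooth functions, and $|\tilde h-h|\le1$.

Moreover $|\partial h_j|\le C/\delta$, and $\omega_0+\ddb h_j$ is nonnegative with trace at least $c/\delta$. By \eqref{gain}, $F(\chi_{\alpha h_j})\ge c\delta^{-\alpha}$. Thus $\uu=\alpha\tilde h-C$ is a subsolution with $\uu\ge\alpha t/2-C$, and Theorem \ref{noncompact} applies. \qed

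\section{Equations on noncompact Hermitian manifolds}\label{s5}

In Sections \ref{s5}--\ref{s7} we work under the hypotheses of Theorem \ref{noncompact}. Adding a constant to the unknown only multiplies $\psi$ by a constant. So, after enlarging $K$, we may assume
\[
\uu\ge2,\qquad W=e^{K\uu},\qquad\eps_0\le1 .
\]

If $v$ has slope at most a constant $L$ along a unit speed curve, then its lower right Dini derivative is at least $-2L$ in both directions. So $v$ is $2L$-Lipschitz along the curve. For the same reason $e^{-K\uu}$ is $2K$-Lipschitz. By this and (b), we can fix $K_1$ such that the balls
\[
B_x=\{y:d(x,y)\le r(x)\},\qquad r(x)=e^{-K_1\uu(x)},
\]
have the following properties:
\begin{itemize}
\item $B_x$ is compact, lies in the chart at $x$, and $|\uu-\uu(x)|\le1$ on it;
\item after the linear normalization $g_{i\bar j}(x)=\delta_{ij}$, it contains $\{|z|\le r(x)/2\}$;
\item $d^2$ is smooth on $B_x\times B_x$, with derivatives bounded independently of $x$.
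\end{itemize}

Let $u$ be an admissible solution on $B_x$. By \eqref{facts}, $\Delta u\ge e^{u-C\uu(x)}-C$ there. Lemma \ref{KO} gives
\begin{equation}\label{upper}
u(x)\le C_0\uu(x),\qquad C_0\ge1 .
\end{equation}
Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\chi_u$, and put
\[
Q=1+\lambda_1+|\partial u|^2 .
\]
Since $\sigma_1>0$, we have $|\lambda_i|\le(n-1)\lambda_1$. In the next three propositions $u$ is a smooth admissible solution with $\uu\le u\le C_0\uu$. The constants depend on $(f,\Gamma)$ only through $c_0$, $\alpha$, $\eps_0$ and $C_0$.

\begin{proposition}\label{PA}
Suppose $f_i\ge\theta\cF$ for all $i$, with $\theta>0$. If $u$ is defined on $B_x$, then $Q(x)\le\theta^{-1}e^{C_1\uu(x)}$, with $C_1$ independent of $\theta$.
\end{proposition}

\begin{proposition}\label{PB}
Suppose $u$ is defined on $M$ and lies above every subsolution. There are $C$ and $\eps_1>0$ such that, for $0<\eps\le\eps_1$,
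\[
|u(y)-u(x)|\le C\eps\uu(x)\quad\text{if}\quad d(x,y)\le r_\eps(x):=\exp\big(-C\uu(x)-C\log^2\eps\big).
\]
\end{proposition}

\begin{proposition}\label{PC}
Let $u$ be as in Proposition \ref{PB}, and suppose $\sup_MQe^{-C_1\uu}<\infty$. Then $Q\le Ce^{Cu}$, with $C$ independent of this supremum.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{noncompact}]
For $0<\tau\le1$ consider the standard regularization
\[
f^\tau(\lambda)=f(\lambda+\tau\sigma_1(\lambda)\one),\qquad\Gamma^\tau=\{\lambda:\lambda+\tau\sigma_1(\lambda)\one\in\Gamma\}.
\]
The cone $\Gamma^\tau\supset\Gamma$ is of type 2. We have $f^\tau\ge f$ on $\Gamma$ and $f^\tau_i\ge\frac{\tau}{1+n\tau}\sum_jf^\tau_j$. So subsolutions for $f$ are subsolutions for $f^\tau$, and $c_0,\alpha,\eps_0,C_0$ can be taken independent of $\tau$.

Exhaust $M$ by smooth domains $M_j\Subset M_{j+1}$. Let $u_j$ be the solution for $f^\tau$ on $M_j$ given by Theorem \ref{yuan}. By comparison, $u_j$ decreases in $j$ and lies above every subsolution for $f^\tau$ on $M$. By \eqref{upper} and Proposition \ref{PA}, $u_j$, $\partial u_j$ and $\partial\bar\partial u_j$ are locally bounded. By \eqref{basic} the eigenvalues then stay locally in a compact subset of the cone. The Evans--Krylov theorem, in the complex form of \cite{TWWY}, and Schauder theory give local bounds of all orders.

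Thus $u^\tau=\lim u_j$ is a smooth solution for $f^\tau$ on $M$. It lies above every subsolution for $f^\tau$ and satisfies $Q\le C_\tau e^{C_1\uu}$. Proposition \ref{PC} now gives $Q\le Ce^{C\uu}$ uniformly in $\tau$. By the same regularity theory, a subsequence of $u^\tau$ converges smoothly as $\tau\to0$, and the limit has all the stated properties.
\end{proof}

\section{Modulus of continuity}\label{s6}

\subsection{A holomorphic map with isometric differential}

\begin{lemma}\label{couple}
Let $y_0\ne x_0$ be an interior point of $B_{x_0}$. Put $d=d(x_0,y_0)$ and $\nu=\partial_x\log d(x,y_0)^2|_{x=x_0}$, so that $|\nu|=1/d$. Let $\ell$ be a $(1,0)$-covector at $x_0$ with $d|\ell|\le1$. Then there is a holomorphic map $H$ near $x_0$ such that $H(x_0)=y_0$, the differential $U=dH(x_0)$ is an isometry, and $|U^*\chi-\chi|\le Cd(1+|\ell|)$. Moreover $\Theta(x)=\log d(x,H(x))^2$ satisfies, for $\xi\in T^{1,0}_{x_0}M$,
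\begin{equation}\label{coupling}
|(\partial\Theta-\ell)(\xi)|^2+|\Theta_{\xi\bar\xi}|\le C\Big(|\xi|^2+d^2|\ell|^2|\nu(\xi)|^2+(d+d^2|\ell|^2)|\ell(\xi)|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Use the normalized chart with $x_0=0$ and $y_0=h_0$. The function $d(x,x+h)^2-|h|^2_{g(x)}$ is smooth and vanishes to third order in $h$. Hence
\[
\log d(x,x+h)^2=\log|h|_{g(x)}^2+e(x,h),\qquad|D_x^iD_h^je|\le C|h|^{1-j}\quad(i+j\le2).
\]
In particular $\nu(\xi)=-\langle\xi,h_0\rangle/|h_0|^2+O(|\xi|)$, so
\begin{equation}\label{hnu}
|\langle\xi,h_0\rangle|\le Cd^2(|\nu(\xi)|+|\xi|).
\end{equation}
Write $\ell(\xi)=\langle\xi,\ell^\sharp\rangle$, and define the skew-Hermitian map
\[
Z\xi=\ell(\xi)h_0-\langle\xi,h_0\rangle\ell^\sharp,\qquad|Z|\le Cd|\ell| .
\]
Let $G=I+O(d)$ be a complex linear isometry from $g(0)$ to $g(h_0)$. Set
\[
U=Ge^Z,\qquad R\xi=U\xi-\xi-\ell(\xi)h_0,\qquad H(x)=x+h(x),\quad h(x)=e^{\ell(x)}(h_0+Rx).
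\]
Then $H(0)=h_0$, $dH(0)=U$ and $|U-I|\le Cd(1+|\ell|)$. This gives the bound for $U^*\chi-\chi$. Next,
\[
R\xi=(G-I)e^Z\xi+(e^Z-I-Z)\xi-\langle\xi,h_0\rangle\ell^\sharp,
\]
and the middle term is $O(|Z||Z\xi|)$. With \eqref{hnu} we obtain
\[
|R\xi|\le CdN,\qquad N:=|\xi|+d|\ell|\big(|\nu(\xi)|+|\ell(\xi)|\big).
\]
Finally,
\[
\Theta(x)=2\re\ell(x)+\log|h_0+Rx|^2_{g(x)}+e(x,h(x)).
\]
The first term is pluriharmonic, and its $(1,0)$-differential is $\ell$. In the direction $\xi$, the second term has derivative $O(N)$ and complex Hessian $O(N^2)$. Since $h$ is holomorphic and $|\partial h(\xi)|\le Cd(N+|\ell(\xi)|)$, the third term has derivative $O(d(N+|\ell(\xi)|))$ and complex Hessian $O(d(N+|\ell(\xi)|)^2)$. This proves \eqref{coupling}.
\end{proof}

\subsection{Improving a subsolution}
Let $u$ be as in Proposition \ref{PB}, and put $\vartheta=1/(8C_0)$.

\begin{lemma}\label{step}
There are $b_0\ge1$ and $\eps_1>0$ with the following property. Let $0<\eps\le\eps_1$, $b_0\le b\le2b_0$ and $m\ge0$, and set
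\[
b'=b+\eps,\qquad m'=m+8\log(1/\eps).
\]
If $v\ge\uu$ is a subsolution with slope at most $e^{bv+m}$, then there is a subsolution $v^+\ge v$ with slope at most $e^{b'v^++m'}$ and
\[
u-v^+\le(1-\vartheta)(u-v)+3\eps .
\]
\end{lemma}

\begin{proof}
We choose $b_0\ge\max\{2K_1,4K\}$ large first, and $\eps_1$ small afterwards. Constants written $C_b$ may depend on $b_0$, and those written $C$ do not. No constant depends on $\eps$, $m$ or $v$.

\emph{Step 1. Construction.} Put $\rho=e^{-b'v-m'}$ and
\begin{align*}
w(x)&=\max_{y\in B_x}\Big\{\vartheta u(y)+(1-\vartheta)v(x)-\frac1{4b'}\log\Big(1+\frac{d(x,y)^2}{\rho(x)^2}\Big)\Big\},\\
\hat v&=w+\frac\eps w+\frac\eps v-3\eps .
\end{align*}
We have $v\le u$, and $\vartheta u\le v(x)/4$ on $B_x$. Hence
\begin{equation}\label{wrange}
2\le v\le\vartheta u+(1-\vartheta)v\le w\le\tfrac54v .
\end{equation}
It suffices to prove that $\hat v$ is a subsolution with slope at most $1/\rho$. Then $v^+=\max\{v,\hat v\}$ has the required properties.

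Fix $x_0$, a maximizer $y_0$, and a support function $\varphi$ of $v$ at $x_0$ with $|\partial\varphi|\le e^{bv+m}$. Quantities below are evaluated at $x_0$. Set
\[
d=d(x_0,y_0),\qquad q=\frac{d^2}{\rho^2+d^2},\qquad\eta=\frac{\eps^2}{v^2}.
\]
Comparing $y_0$ with $y=x_0$ gives $\log(1+d^2/\rho^2)\le b'v$. Therefore
\begin{equation}\label{small}
\rho^2+d^2\le\eps^{16}e^{-bv},\qquad d\le C\eta^2,\qquad\rho|\partial\varphi|\le\eps^8e^{-\eps v}\le C\eta^2 .
\end{equation}
In particular $y_0$ is interior to $B_{x_0}$. As this holds at every point, $w$ is continuous.

\emph{Step 2. A support function.} If $d>0$, take $H$, $U$, $\Theta$, $\nu$ from Lemma \ref{couple} with
\[
\ell=-2b'\partial\varphi\ \text{ if }d\le\rho/\eta,\qquad\ell=0\ \text{ if }d>\rho/\eta .
\]
This is allowed, because \eqref{small} gives
\begin{equation}\label{dl}
d^2|\ell|^2=q(\rho^2+d^2)|\ell|^2\le C_bq\eta^2\le1 .
\end{equation}
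If $d=0$, take $H$ to be the identity and omit below all terms with a factor $q$. Define
\[
\tilde w=\vartheta\,u\circ H+(1-\vartheta)\varphi-\frac1{4b'}\log\big(1+d(\cdot,H(\cdot))^2e^{2b'\varphi+2m'}\big),\qquad
\hat\varphi=\tilde w+\frac\eps{\tilde w}+\frac\eps\varphi-3\eps .
\]
Put $\gamma_1=\eps/w^2$ and $\gamma_2=\eps/v^2$, both at most $\eps/4$, and let
\[
a_1=(1-\gamma_1)\vartheta,\qquad a_2=(1-\gamma_1)\Big(1-\vartheta-\frac q2\Big)-\gamma_2,\qquad a_3=1-a_1-a_2\ge\frac q2+\gamma_2 .
\]
The derivative of $\hat\varphi$ with respect to the value of $\varphi$ is $a_2>0$. Also $t+\eps/t$ is increasing for $t\ge1$, and $H(x)\in B_x$ near $x_0$. Hence $\hat\varphi\le\hat v$ near $x_0$, with equality at $x_0$.

Since $y_0$ is an interior maximizer, the derivative of $H$ does not contribute to $\partial\tilde w$, and
\begin{equation}\label{gradw}
\partial\tilde w=\Big(1-\vartheta-\frac q2\Big)\partial\varphi-\frac q{4b'}\nu .
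\end{equation}
As $q|\nu|\le1/(2\rho)$, \eqref{small} gives $|\partial\hat\varphi|\le|\partial\tilde w|+|\partial\varphi|\le1/\rho$. This is the slope bound. Moreover, by \eqref{gradw},
\begin{equation}\label{S}
q^2[\nu]\le32b'^2S,\qquad\text{where }S:=[\partial\tilde w]+[\partial\varphi].
\end{equation}

\emph{Step 3. The complex Hessian.} Direct computation gives
\[
\chi_{\tilde w}=\vartheta U^*\chi_u+\Big(1-\vartheta-\frac q2\Big)\chi_\varphi+\frac q2\chi+\vartheta(\chi-U^*\chi)-\frac q{4b'}\mathcal E,
\]
where $\mathcal E=\ddb\Theta+(1-q)[\partial\Theta+2b'\partial\varphi]$. We claim that
\[
\mathcal E\le C\omega+C_b\eta^2\big(q[\nu]+[\partial\varphi]\big).
\]
If $d\le\rho/\eta$, this follows from \eqref{coupling}, \eqref{small} and \eqref{dl}. If $d>\rho/\eta$, it follows from \eqref{coupling} with $\ell=0$ and from $1-q\le\eta^2$. By \eqref{S}, we get $q\mathcal E\le Cq\omega+C_b\eta^2S$. We also have $|\chi-U^*\chi|\le C_b\eta$.

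By \eqref{wrange}, $2\eps/w^3\ge\eps/v^3$. Thus
\begin{align*}
\chi_{\hat\varphi}&\ge(1-\gamma_1)\chi_{\tilde w}-\gamma_2\chi_\varphi+(\gamma_1+\gamma_2)\chi+\frac\eps{v^3}S\\
&\ge a_1U^*\chi_u+a_2\chi_\varphi+a_3\chi-\Big(\frac{Cq}{b_0}+C_b\eta\Big)\omega+\Big(\frac\eps{v^3}-C_b\eta^2\Big)S .
\end{align*}
Note that $\eta=\eps\gamma_2$. For $b_0$ large and then $\eps_1$ small, we have $Cq/b_0+C_b\eta\le\eps_0a_3/2$ and $C_b\eta^2\le\eps/(2v^3)$. Using \eqref{S} again,
\begin{equation}\label{hess}
\chi_{\hat\varphi}\ge a_1U^*\chi_u+a_2\chi_\varphi+a_3(\chi-\eps_0\omega)+\frac q2\Xi,\qquad\Xi=\frac{\eps_0}2\omega+\frac{\eps q}{32b'^2v^3}[\nu].
\end{equation}
Since $U$ is an isometry, $\hat\varphi$ is admissible at $x_0$.

\emph{Step 4. The equation.} By \eqref{small}, the nonzero eigenvalue of the last term of $\Xi$ is
\[
\frac{\eps}{32b'^2v^3(\rho^2+d^2)}\ge e^{bv/2}
\]
when $\eps_1$ is small. So \eqref{gain} gives $F(\Xi)\ge e^{(K+1)v}\ge\psi e^v$ when $b_0$ is large. By (a) and \eqref{small}, $\psi(y_0)\ge(1-\eps/4)\psi(x_0)$. Also $a_1\ge(1-\eps/4)\vartheta$ and $a_2+q/2\ge(1-\eps)(1-\vartheta)$. Now \eqref{super} and \eqref{hess} yield
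\begin{align*}
F(\chi_{\hat\varphi})&\ge a_1\psi(y_0)e^{u(y_0)}+\Big(a_2+\frac q2\Big)\psi e^v\\
&\ge(1-\eps)\psi e^{\vartheta u(y_0)+(1-\vartheta)v}\ge\psi e^{w-2\eps}\ge\psi e^{\hat v}.
\end{align*}
Thus $\hat\varphi$ is a support function of $\hat v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PB}]
Start from $v_0=\uu$, $b=b_0$, $m=0$. Apply Lemma \ref{step} with the same $\eps$ a total of $J=\lceil\vartheta^{-1}\log(1/\eps)\rceil$ times. This is possible because $J\eps\le b_0$ for $\eps_1$ small. The final subsolution $v_J$ satisfies
\[
0\le u-v_J\le(1-\vartheta)^Ju+3\eps/\vartheta\le C\eps\uu .
\]
On $B_x$ its slope is at most $\exp(C\uu(x)+C\log^2\eps)$. If the constant in $r_\eps$ is large enough, then $r_\eps\le r$, and $|v_J(y)-v_J(x)|\le\eps$ whenever $d(x,y)\le r_\eps(x)$. The proposition follows.
\end{proof}

\section{Gradient and second order estimates}\label{s7}

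The computation follows \cite{HMW,Sz}. Because $u$ is unbounded, we must keep the torsion terms and use a cancellation between them.

\subsection{A differential inequality}
Write $\fg=\chi_u$, $w=|\partial u|^2$ and $\cL=F^{i\bar j}\partial_i\partial_{\bar j}$. Derivatives are taken with the Chern connection, whose torsion is $T^l_{ij}$. The letter $E$ denotes a quantity $e^{C\uu}$, where $C$ may change from line to line. By (a),
\[
\psi e^u\le E,\qquad|\partial(\psi e^u)|\le E\sqrt Q,\qquad|\partial\bar\partial(\psi e^u)|\le EQ .
\]

Fix a point $p$. Take a holomorphic frame $e_1,\dots,e_n$ which is unitary and parallel at $p$, with $\fg_{i\bar j}=\lambda_i\delta_{ij}$ there. Take coordinates centered at $p$ with $\partial_i=e_i$ at $p$. Then $F^{i\bar j}=f_i\delta_{ij}$ and $f_1\le\dots\le f_n$. Put $t_i=T^1_{1i}$. The commutation formulas
\[
u_{i\bar jk}-u_{k\bar ji}=T^l_{ik}u_{l\bar j},\qquad u_{1\bar1i\bar i}-u_{i\bar i1\bar1}=2\re\big(\overline{T^l_{1i}}u_{1\bar li}\big)+O(|\partial\bar\partial u|)
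\]
give
\begin{equation}\label{comm}
\fg_{i\bar11}=\fg_{1\bar1i}-t_i\lambda_1+O(1),\qquad\fg_{1\bar1i\bar i}=\fg_{i\bar i1\bar1}+2\re\sum_l\overline{T^l_{1i}}\fg_{1\bar li}+O(Q).
\end{equation}

Define
\[
\xi=e_1+\sum_{l>1}\sum_i\frac{\fg_{1\bar li}(p)}{n\lambda_1(p)}z_ie_l,\qquad h=\frac{\fg(\xi,\bar\xi)}{|\xi|^2},\qquad\tilde Q=1+h+w .
\]
Then $\tilde Q$ is smooth and $\tilde Q\le Q$, with equality at $p$. At $p$ we have $h_i=\fg_{1\bar1i}$. Since $\lambda_1-\lambda_l\le n\lambda_1$,
\[
h_{i\bar i}\ge\fg_{1\bar1i\bar i}+\frac1{n\lambda_1}\sum_{l>1}|\fg_{1\bar li}|^2-CQ\ge\fg_{i\bar i1\bar1}+2\re(\bar t_ih_i)-CQ .
\]
Put $k_i=(1-f_1/f_i)/(\lambda_1-\lambda_i)$ if $\lambda_i<\lambda_1$, and $k_i=0$ otherwise. Differentiate the equation twice. The usual formula for the second derivatives of $F$ and concavity give
\[
\sum f_i\fg_{i\bar i1\bar1}\ge\sum f_ik_i|\fg_{i\bar11}|^2-EQ .
\]

Let $N_i^2=\sum_k(|u_{ki}|^2+|u_{k\bar i}|^2)$. Then $|w_i|^2\le2wN_i^2$ and $N_i^2\ge\lambda_i^2/2-C$. Moreover $w_{i\bar i}=N_i^2+2\re\sum_ku_{i\bar ik}u_{\bar k}+O(w+\sqrt wN_i)$. Differentiating the equation once, we obtain
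\[
\cL w\ge\frac12\sum f_iN_i^2-Q(C\cF+E).
\]

With $X_i=\tilde Q_i/Q$, these inequalities add up to
\begin{equation}\label{LQ}
\begin{gathered}
\cL\log\tilde Q\ge\sum f_iI_i-C\cF-E,\\
I_i:=\frac1Q\Big(k_i|\fg_{i\bar11}|^2+2\re(\bar t_ih_i)+\frac{N_i^2}2\Big)-|X_i|^2 .
\end{gathered}
\end{equation}
Since $h_i=QX_i-w_i$, we have $2|t_ih_i|/Q\le|X_i|^2+N_i^2/(4Q)+C$. Hence
\begin{equation}\label{crude}
I_i\ge\frac{\lambda_i^2}{8Q}-2|X_i|^2-C .
\end{equation}
Finally, by \eqref{facts} and $\chi-\eps_0\omega\in\Gamma$,
\begin{equation}\label{Lu}
-C\cF\le\cL u\le E-\eps_0\cF .
\end{equation}

\subsection{Proof of Proposition \ref{PA}}
Let $r=r(x)$ and $m=2C_0(\uu(x)+1)$, so that $0<u\le m/2$ on $B_x$. Put $\zeta=1-4|z|^2/r^2$ and $\phi(u)=-\frac18\log(m-u)$. Then $\phi''=8\phi'^2$ and $1/(8m)\le\phi'\le1$.

At a maximum point of $\log Q+2\log\zeta+\phi(u)$ on $\{\zeta>0\}$ we have $X_i=-2\zeta_i/\zeta-\phi'u_i$. So \eqref{LQ}--\eqref{Lu} give
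\[
\sum f_i\Big(\frac{\lambda_i^2}{8Q}+4\phi'^2|u_i|^2\Big)\le\frac{C\cF}{r^2\zeta^2}+E .
\]
Since $\lambda_1^2/Q+w\ge Q/4-1$, the left side is at least $\theta\cF(Q/4-1)/(16m^2)$. Taking $T=e^{C\uu}$ in \eqref{key}, with $C$ large, shows that $1/\cF\le E$. Thus $\zeta^2Q\le\theta^{-1}E$ at the maximum point. As $\phi(u)$ has oscillation at most $1$, the proposition follows. \qed

\subsection{Proof of Proposition \ref{PC}}
Let $A\ge\max\{n,C_1+1\}$ be a constant to be chosen. Constants written $C$, including those in $E$, are independent of $A$. Following a device of Phong--Sturm \cite{PS}, put
\[
V(u)=Au-\frac1u,\qquad G=\log Q-V(u).
\]
By hypothesis $G+\uu$ is bounded above. So $\uu$ is bounded along a maximizing sequence for $G$, and the balls $B_x$ along this sequence have radii bounded below. Add to $G$ a small bump function $\beta$ centered at a point far along the sequence. We can arrange that $0\le\beta\le1$, that $|\partial\beta|,|\partial\bar\partial\beta|\le1$, and that $G+\beta$ attains its maximum over $M$ at some point $p$. It suffices to prove, for all large $A$, that
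\begin{equation}\label{goal}
Q(p)\le C_Ae^{Cu(p)} .
\end{equation}
Indeed, taking $A\ge C$ then bounds $G$ from above.

At $p$ set $\delta=1/(16A^2u^3)\le1/(128n^2)$. We have $X_i=V'u_i-\beta_i$ and $A\le V'\le2A$. Therefore
\begin{equation}\label{X}
|X_i|^2\le8A^2|u_i|^2+2,\qquad-V''|u_i|^2\ge4\delta|X_i|^2-1 .
\end{equation}
The maximum principle, \eqref{LQ} and \eqref{Lu} give
\begin{equation}\label{max}
0\ge\sum f_i\big(I_i+4\delta|X_i|^2\big)+(A\eps_0-C)\cF-AE .
\end{equation}

\textbf{Case 1:} $1+w\le\delta^4\lambda_1$. Then $Q\le2\lambda_1$, and $|X_i|^2\le\delta^3\lambda_1$ by \eqref{X}. We divide the indices into three groups.

If $\delta f_i<f_1$, which includes $i=1$, then \eqref{crude} gives
\[
f_iI_i\ge\frac{f_i\lambda_i^2}{16\lambda_1}-2\delta^2f_1\lambda_1-Cf_i .
\]

If $\delta f_i\ge f_1$ and $\lambda_i<-\delta\lambda_1$, then \eqref{crude} gives $I_i\ge(\delta^2/16-2\delta^3)\lambda_1-C\ge-C$.

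If $\delta f_i\ge f_1$ and $\lambda_i\ge-\delta\lambda_1$, then $k_i\ge(1-2\delta)/\lambda_1$. By \eqref{comm}, $\fg_{i\bar11}=Y-t_i\lambda_1$ with $Y=h_i+O(1)$. The terms linear in the torsion cancel up to a factor $\delta$:
\[
k_i|\fg_{i\bar11}|^2+2\re(\bar t_ih_i)\ge\frac{1-2\delta}{\lambda_1}|Y|^2+4\delta\re(\bar t_iY)-C\ge\frac{1-3\delta}{\lambda_1}|Y|^2-CQ .
\]
Since $Y=QX_i-w_i+O(1)$, we have $|Y|^2\ge(1-\delta)Q^2|X_i|^2-\delta^{-1}(4wN_i^2+C)$. Hence
\[
I_i\ge-4\delta|X_i|^2+\Big(\frac12-4\delta^3\Big)\frac{N_i^2}Q-C\ge-4\delta|X_i|^2-C .
\]

Inserting the three bounds in \eqref{max} gives $f_1\lambda_1/32+(A\eps_0-C)\cF\le AE$. Take $A\eps_0\ge C+1$. By \eqref{key} with $T=\lambda_1$, we get $\lambda_1^\alpha\le AE$. This proves \eqref{goal}.

\textbf{Case 2:} $1+w>\delta^4\lambda_1$. If $w\le1$, then $Q\le4\delta^{-4}$ and \eqref{goal} holds. So assume $w\ge1$, in which case
\begin{equation}\label{Qw}
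\delta^4Q\le4w\quad\text{at }p.
\end{equation}
Apply Proposition \ref{PB} with $\eps=\delta^5$, which is at most $\eps_1$ for large $A$. On the ball of radius $r_\eps(p)$ about $p$, the oscillation of $u$ is at most $C\eps u(p)$. So the oscillation of $V(u)$ is at most $C$. Since $p$ maximizes $G+\beta$, we have $|\Delta u|\le CQ\le CQ(p)$ on this ball. The interior gradient estimate for the linear operator $\Delta$ gives, at $p$,
\[
\sqrt w\le C\Big(\frac{\eps u}s+sQ\Big)\qquad\text{for all }0<s\le r_\eps(p).
\]
Suppose $s=(\eps u/Q)^{1/2}$ were at most $r_\eps(p)$. Then $w\le C\delta^5uQ$, and \eqref{Qw} would give $1\le C\delta u\le C/A^2$. This is false for large $A$. Therefore
\[
Q\le\eps u\,r_\eps^{-2}\le\exp(Cu+C\log^2\eps)\le C_Ae^{(C+1)u}\quad\text{at }p,
\]
because $|\log\eps|=5\log(16A^2u^3)$. This proves \eqref{goal} and the proposition. \qed

\appendix

\section{Two obstructions}

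\begin{proposition}\label{ex1}
For $n=3$ there are a pair $(f,\Gamma)$ satisfying \eqref{basic} and \eqref{growth}, and a compact manifold $(\bar M,\omega)$ with $\chi=\omega$ satisfying \eqref{weak}, on which no admissible function satisfies \eqref{infty}.
\end{proposition}

\begin{proof}
Let $\Gamma=\{\lambda\in\mathbb R^3:\|\lambda\|_{\ell^{3/2}}<\lambda_1+\lambda_2+\lambda_3\}$. Then $\Gamma_\infty=\{\lambda_1+\lambda_2>0\}$. Let $\Gamma^*\subset\bar\Gamma_3$ be the dual cone, and put
\[
f(\lambda)=\Big(\int_{\Gamma^*}e^{-\lambda\cdot\mu}\,d\mu\Big)^{-1/3}.
\]
This function is log-concave and homogeneous of degree one, hence concave. It satisfies \eqref{basic}, and $f\ge\sigma_3^{1/3}$ on $\Gamma_3$ gives \eqref{growth}.

Over a product of two elliptic curves take a Hermitian line bundle for which $s=\log|\zeta|^2$, with $\zeta$ in the total space, satisfies $\ddb s=\omega_1-\omega_2$. Here $\omega_1,\omega_2$ are flat area forms on the two factors. Let $\bar M=\{0\le s\le1\}$ and $\omega=\omega_1+\omega_2+[\partial s]$. The Levi eigenvalues are proportional to $(1,-1)$, so \eqref{weak} holds.

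Fix $s_1\in(\frac12,1)$, and let $b=-10\sqrt{s_1-s}$ on $\{\frac12\le s<s_1\}$. Then $t:=b'\ge5$, and $\chi_b$ has eigenvalues $(1+t,1-t,R)$ with $R=1+t^3/50$. If this vector were in $\Gamma$, we would have
\[
t^{3/2}<(R+2)^{3/2}-R^{3/2}\le3(R+2)^{1/2}.
\]
This says $t^3<27+9t^3/50$, which is false for $t\ge5$.

So, for an admissible $u$, the function $u-b$ has no interior maximum on $\{\frac12\le s\le s_1\}$. It has no maximum on $\{s=s_1\}$ either, because $b'\to+\infty$ there. Hence $u\le\max_{\{s=1/2\}}u+10$ on $\{\frac12\le s<1\}$.
\end{proof}

\begin{proposition}\label{ex2}
Let $2\le k\le n$, $f=\sigma_k^{1/k}$ and $\Lambda_0=1$. On the unit ball $\mathbb B\subset\mathbb C^n$, with the complete metric $(1-|z|^2)^{-2}\omega_0$, there are smooth $\chi\ge0$ and $\psi>0$ such that \eqref{eq} has a bounded smooth subsolution, but no admissible solution that is bounded below.
\end{proposition}

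\begin{proof}
By homogeneity we may change $\psi$ and work with the Euclidean metric $\omega_0$, normalizing $f(\one)=1$. Put $z''=(z_2,\dots,z_k)$, $\Sigma=\mathbb B\cap\{z''=0\}$ and $\delta=1-|z|$. We use the singular function of Pogorelov type from \cite{Bl},
\[
P=(1+|z_1|^2)|z''|^{2-2/k}.
\]
Off $\Sigma$ it is plurisubharmonic, with $\sigma_k(\ddb P)=(1-1/k)^k(1+|z_1|^2)^{k-2}$. So $F(\ddb P)\ge c_1>0$ there.

Let $U_j=\{|z''|<j\delta^2\}$. Choose smooth functions $\varrho,N,\tilde P\ge0$ on $\mathbb B$ such that:
\begin{itemize}
\item $\varrho=0$ on $U_2$, and $\varrho\ge1/\delta$ outside $U_3$;
\item $N=0$ on $U_1$, $N\ge\delta^{-5}$ outside $U_2$, and $N\omega_0\ge\ddb\varrho$;
\item $P\le\tilde P\le P+\delta$.
\end{itemize}
Set $\chi=N\omega_0$ and $\psi=(N+c_1)e^{-\tilde P}$. Then $c_1(|z|^2-1)$ is a subsolution. Suppose that $u$ is an admissible solution bounded below.

For $0<\eps<1$ let $P_\eps=(1-\eps)P+\eps(\log|z''|-\varrho)+\log(1-\eps)$. Off $\Sigma$ we have $\chi_{P_\eps}\ge(1-\eps)\chi_P$ and $F(\chi_P)\ge N+c_1$, so $P_\eps$ is a subsolution there. It tends to $-\infty$ at $\Sigma\cup\partial\mathbb B$. Hence $u\ge P_\eps$, and letting $\eps\to0$ gives $u\ge0$ on $\mathbb B$.

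Now let $x\in\Sigma$, with $s=\delta(x)$ small. Put $m=\sup_{B(x,3s/4)}\tilde P\le Cs$ and $h=u-m$. Since $f\le\sigma_1/n$,
\[
\Delta h\ge n(N+c_1)(e^h-1)\quad\text{on }B(x,3s/4).
\]
In particular $\max\{h,0\}$ is subharmonic there. The proof of Lemma \ref{KO} uses the differential inequality only where $h>0$. So it gives $h\le C\log(1/s)$ on $B(x,s/2)$.

If $y\in B(x,s/2)$ and $|y''|\ge10s^2$, then $N\ge(2s)^{-5}$ on $B(y,s^2)$, and the same lemma gives $h(y)\le Cs$. The remaining points occupy a fraction at most $Cs^2$ of $B(x,s/2)$. By the mean value inequality, $u(x)\le Cs$.

Thus $u|_\Sigma$ is nonnegative and tends to zero at $\partial\Sigma$, so it has an interior maximum. There $\chi_u=\ddb u$ is nonpositive on a subspace of dimension $n-k+1$. This is impossible, because a vector in $\Gamma_k$ has at least $k$ positive entries.
\end{proof}

\end{document}
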